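# Intermittent chaos on a Kuramoto ring at the onset of synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring of $N$ Kuramoto oscillators with equal nearest neighbour couplings, close to the critical coupling $K_c$ at which the first synchronized solution appears. Three oscillators cannot be chaotic. For four oscillators we prove that, on an open set of frequencies, a horseshoe of phase slips exists for every $K$ in an interval around $K_c$. We also prove that four oscillators have strange attractors with $K/K_c$ arbitrarily close to one, and we find the duration of the laminar phases on them. Finally, for $N=12,20,28,\dots$ and one explicit pattern of frequencies, we prove intermittent chaos for every $K$ slightly below $K_c$. Its laminar phases scale as $(K_c-K)^{-1/2}$, and its entropy is at least of order $N(K_c-K)^{1/2}$. No numerical computation is used.

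## I. Introduction

Self-sustained oscillators with different natural frequencies can lock to a common frequency when their interaction is strong enough. The Kuramoto model [1,2], in which each oscillator is described by a phase alone, is the standard setting for this phenomenon. For a finite population one asks which *synchronized solutions* exist above the critical coupling $K_c$, and what motion precedes them.

On a ring, much is known about the first question. Following Ochab and Góra [3], Roy and Lahiri [4] classified the synchronized solutions by a winding number and by the number of phase differences with negative cosine. Tilles *et al* [5] studied their multistability. Delabays *et al* [6] bounded the number of stable solutions and showed that these have at most one phase difference with negative cosine.

Less is known about the second question. The preprint [4] reports *intermittent chaos* immediately below $K_c$ for three oscillators, a claim that cannot hold (section III). In the simulations of Zheng *et al* [7], the motion just below $K_c$ consists of periodic phase slips, and chaos is found only at weaker coupling. Chaos has also been found, with the help of numerical computation, for global coupling [8], for reversible chains [9,10] and for asymmetrically coupled chains [11]; see also [12] on reversible systems of phase oscillators. We know of no earlier proof of chaos for the ring, and in particular of none at its synchronization threshold.

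In the present paper we show that chaos does reach this threshold, and that four is the least number of oscillators for which it can. We work with the flow of the phase differences $\psi_i=\theta_i-\theta_{i-1}$, call a full turn of one of them a *slip*, and put

$$\mathcal T=\frac{2\pi}{\sqrt{K_c^2-K^2}}\qquad (K<K_c).$$

**Theorem 1.** *Let $N=4$ and let $r>0$ be sufficiently small. There are a neighbourhood $W$ of the frequency vector $(r,1,-r,-1)$ and an $\varepsilon>0$ such that the flow has positive topological entropy whenever $\omega\in W$ and $|K-K_c(\omega)|<\varepsilon$. For every sequence $(j_k)\in\{0,1\}^{\mathbb Z}$ there is an orbit, made up of cycles of bounded duration, in whose $k$th cycle $\psi_1$ slips twice and $\psi_2$ slips $j_k$ times.*

**Theorem 2.** *Let $N=4$ and $\varepsilon>0$. There are a coupling $K$ and a line in frequency space such that, on a subset of the line of positive Lebesgue measure, $1-\varepsilon<K/K_c<1$ and the flow has a strange attractor. Orbits on the attractor spend all but a fraction $\varepsilon$ of their time within $\varepsilon$ of one fixed configuration. Of any four successive intervals between slips of $\psi_1$, three differ from $\mathcal T$ by less than $\varepsilon\mathcal T$, and the remaining one is shorter than $\varepsilon\mathcal T$.*

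**Theorem 3.** *Let $N=4n$ with $n\ge3$ odd, and let the frequencies repeat the pattern $(0,1,0,-1)$, so that $K_c=1$. For every $K<1$ sufficiently close to $1$ there is a compact invariant set whose orbits consist of cycles of duration $\mathcal T+O(1)$. Each cycle has two laminar phases of duration comparable to $\mathcal T$ and two bursts of duration $O(1)$. On this set*

$$h_{\rm top}\ \ge\ \frac{\log(2^{n-1}-1)}{\mathcal T+O(1)} .$$

In Theorem 3 a burst is an excursion out of any fixed small neighbourhood of the critical synchronized configuration. By repetition of the pattern, Theorem 1 gives chaos across $K_c$ on every ring whose length is a multiple of four, and Theorem 3 covers those lengths that are not powers of two. We do not treat other lengths. The sets in Theorems 1 and 3 are not claimed to attract, and the frequencies in Theorem 2 depend on $\varepsilon$.

Section II sets up the model and locates $K_c$, and section III deals with three oscillators. In section IV we reduce four oscillators to an explicitly solvable model of laminar phases and slips. Sections V and VI use this model to prove Theorems 1 and 2. Section VII proves Theorem 3.

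## II. The ring and its critical coupling

With indices taken modulo $N$, the model is

$$\frac{d\theta_i}{dt}=\omega_i+\frac K2\big(\sin(\theta_{i+1}-\theta_i)+\sin(\theta_{i-1}-\theta_i)\big).\tag{1}$$

The phase differences lie on the torus $\sum\psi_i=0 \pmod{2\pi}$ and obey

$$\frac{d\psi_i}{dt}=\omega_i-\omega_{i-1}+\frac K2(\sin\psi_{i+1}-2\sin\psi_i+\sin\psi_{i-1}).\tag{2}$$

Synchronized solutions are equilibria of (2), and $K_c$ is the infimum of the couplings for which one exists.

For $N=4$ we put

$$\psi_1=\tfrac\pi2+X+Z,\quad \psi_2=\tfrac\pi2+Y-Z,\quad \psi_3=-\tfrac\pi2-X+Z,\quad \psi_4=-\tfrac\pi2-Y-Z .$$

This is a double covering of the torus, so it does not change the entropy. From now on a dot denotes the derivative with respect to $Kt$. Equation (2) becomes

$$\dot X=A-\cos X\cos Z,\qquad \dot Y=B-\cos Y\cos Z,\qquad \dot Z=C+(\sin X+\sin Y)\sin Z,\tag{3}$$

where $(A,B,C)=(\Omega_1,\Omega_2,\Omega_3)/K$ and

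$$2\Omega_1=\omega_1+\omega_2-\omega_3-\omega_4,\quad 2\Omega_2=\omega_2+\omega_3-\omega_1-\omega_4,\quad 2\Omega_3=\omega_1+\omega_3-\omega_2-\omega_4 .$$

Suppose $|\Omega_2|<\Omega_1$. An equilibrium requires $A\le1$. Conversely, one is given by $X=0$, $\cos Y=\Omega_2/\Omega_1$, $K\cos Z=\Omega_1$ and $K\sin Z=-\Omega_3/\sin Y$. Hence

$$\Omega_1^2\le K_c^2\le\Omega_1^2\Big(1+\frac{\Omega_3^2}{\Omega_1^2-\Omega_2^2}\Big).\tag{4}$$

The pattern $(r,1,-r,-1)$, $0\le r<1$, has $(\Omega_1,\Omega_2,\Omega_3)=(1+r,1-r,0)$. When it is repeated round a ring of any length divisible by four, $K_c=1+r$. Indeed, the common frequency of a synchronized solution is the mean frequency, which is zero, and adding the first two equations of (1) then gives $K\ge1+r$. For such $K$, the point $X=-\arccos A$, $Y=-\arccos B$, $Z=0$, repeated periodically, is an equilibrium. For $K>1+r$ it has all $\cos\psi_i>0$ and is stable.

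## III. Three oscillators: absence of chaos

For $N=3$, equation (2) is a flow on a two-dimensional torus. Every continuous flow on a compact surface has zero topological entropy [13], so three oscillators are not chaotic for any $\omega$ and $K$.

The laminar exponent $-1$ stated in the preprint [4] also needs correction. The normal form $\dot\Theta=\epsilon+\Theta^2$ used there has passage time $\pi/\sqrt\epsilon$, which gives the exponent $-1/2$ of [7,14].

## IV. Four oscillators: laminar phases and slips

### A. The pulse model

We examine (3) near $A=B=1$, $C=0$, where all four bonds become critical together. Let $\delta>0$ be small, put $\gamma=2/\sqrt\pi$, and set

$$A=1+\tfrac12\alpha\delta^2,\qquad B=1-\tfrac12\delta^2,\qquad C=\tfrac18\gamma c\,\delta^{7/2}.\tag{5}$$

A prime denotes the derivative with respect to the slow time $s=\delta Kt/2$. In a laminar phase we write $X=\delta x$ and $Y=\delta y$ modulo $2\pi$, and $Z=\gamma\delta^{5/2}z/4$. On bounded sets, (3) is then an analytic $O(\delta^2)$ perturbation of

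$$x'=\alpha+x^2,\qquad y'=y^2-1,\qquad z'=c+2(x+y)z.\tag{6}$$

These equations are solved by

$$x=-p'/p,\quad y=-q'/q,\quad p''=-\alpha p,\quad q''=q,\quad (zp^2q^2)'=c\,p^2q^2.\tag{7}$$

In particular, if $x\to+\infty$ while $y$ tends to a finite value $y_-$, then $z/x^2$ has a finite limit $m$. We call this event an $X$-slip of amplitude $m$. We restart $x$ from $-\infty$ with the same limit of $z/x^2$, and restart $y$ from

$$y_+=y_-+m^2.$$

A $Y$-slip is defined in the same way with $x$ and $y$ exchanged. We call the resulting system the *pulse model*. It resembles a pair of pulse-coupled neurons of Ermentrout–Kopell type [15], except that the pulse strength is a dynamical variable.

On the ring, the *centre* of an $X$-slip is the section $X=\pi\pmod{2\pi}$. There we use the coordinates $y=Y/\delta$ and $m=Z/(\gamma\sqrt\delta)$, and we write $y_\pm=y\pm m^2/2$.

**Lemma 1.** *Take a finite piece of an orbit of the pulse model without simultaneous slips. Suppose that each of its ends is either an instant without a slip or the centre of a slip. For small $\delta$, the orbit of (3) with the same initial data makes the same slips in the same order. Its final state and its slow slip times converge to those of the pulse model as $\delta\to0$. The convergence holds with all derivatives, locally uniformly in the initial data, $\alpha$ and $c$.*

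*Proof.* Between slips this is regular perturbation theory. We treat an $X$-slip; a $Y$-slip is the same with the constants $\alpha$ and $-1$ exchanged. Define $E$, $\varphi$ and $m$ for all $X$ by

$$\sqrt E\sin\varphi=\sin\tfrac X2,\qquad \sqrt E\cos\varphi=\tfrac\delta2\cos\tfrac X2,\qquad Z=\gamma\sqrt\delta\,E\,m .$$

Then $d\varphi=\delta\,dX/(4E)$. Away from $\varphi=\pi/2$ we have $x=\tan\varphi+O(\delta^2)$ and $m=z/(1+x^2)+O(\delta^2)$. Direct calculation gives

$$\varphi'=\frac{\dot X}{2E},\qquad \frac{\dot E}{E}=\Big(1-\frac{\delta^2}4\Big)\varphi'\sin X,\qquad \frac2\delta\sin X\cos^2\varphi=\cos^2\tfrac X2\,\sin2\varphi=\sin2\varphi+O(\delta).$$

For bounded $y$ and $m$, and uniformly in $X$, equation (3) therefore reads

$$\begin{aligned}
\varphi'&=\alpha\cos^2\varphi+\sin^2\varphi+O(\delta^2+\delta m^2E),\\
m'&=c\big(\cos^2\varphi+O(\delta^2)\big)+m\big[2y+(1-\alpha)\sin2\varphi+O(\delta+m^2E)\big],\\
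y'&=y^2-1+\frac{\gamma^2E^2}{\delta}\,m^2\big(1+O(\delta)\big)+O(\delta^2).
\end{aligned}\tag{8}$$

Over one turn of $X$ we have $\int E\,d\varphi=O(\delta)$, whereas

$$\frac{\gamma^2E^2}{\delta}\,d\varphi=\frac{E\,dX}{\pi}.\tag{9}$$

The measure (9) is symmetric about $\varphi=\pi/2$ and tends to the unit point mass there.

Use $\varphi$ as the independent variable on a short fixed interval about $\pi/2$, on which $\varphi'$ is close to $1$. As long as $y$ and $m$ are bounded, $m$ is uniformly Lipschitz. So is $y$ minus the integral of the pulse term in (8), and by (9) that integral is at most a constant times $\sup|m|^2$. If the interval is short enough, these estimates keep $y$ and $m$ bounded throughout it.

By the Arzelà–Ascoli theorem, subsequences converge. Every limit solves (6) on both sides of the slip and has $m$ continuous. Its $y$ jumps by $m^2$, half of the jump coming before the centre. The limiting equations are regular in the variable $\varphi$, so the limit is unique.

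The same estimates hold for nearby complex data and parameters, with $\varphi$ kept real. Cauchy's estimates then give the convergence of derivatives. The slow time is obtained by a quadrature. ∎

### B. Transition formulas

From now on $p(s)=\sin(\sqrt\alpha\,s)/\sqrt\alpha$, with $p(s)=s$ when $\alpha=0$. Put

$$\kappa=p'/p,\qquad T=\pi/\sqrt\alpha,\qquad I(\tau)=\int_0^\tau p(s)^2\sinh^2(\tau-s)\,ds .$$

After an $X$-slip of amplitude $m$ at $s=0$ we have $x=-\kappa(s)$. If $y_+<1$, then $q=\cosh s-y_+\sinh s$ stays positive, and $Y$ does not slip before $X$ slips again.

If $y_+=\coth\tau$ with $0<\tau<T$, then $Y$ slips at time $\tau$. By (7) its amplitude $m_1$ satisfies

$$m_1\,p(\tau)^2=m\sinh^2\tau+cI(\tau),\tag{10}$$

and $x$ restarts from $m_1^2-\kappa(\tau)$. Suppose that an $X$-slip follows after a further time $\sigma$. Its amplitude $m_2$, and the value $y_2$ of $y$ after it, are given by

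$$\kappa(\sigma)=m_1^2-\kappa(\tau),\qquad m_2\sinh^2\sigma=m_1p(\sigma)^2+cI(\sigma),\qquad y_2=m_2^2-\coth\sigma.\tag{11}$$

## V. Chaos across the critical coupling

We prove Theorem 1. Until the last step we take $c=0$ and $0\le\alpha\le\alpha_0$, with $\alpha_0$ and $\delta$ small. The region $0\le Z\le\pi$ is then invariant and $X$ is non-decreasing. We regard $X$ and $Y$ as real variables.

The system has the symmetry $(X,Y,Z)\mapsto(X+\pi,Y+\pi,\pi-Z)$. Like the chains in [9] it is also reversible, here under $(X,Y,Z,t)\mapsto(-X,-Y,Z,-t)$. On the section $X=\pi\pmod{2\pi}$ the reversal acts as $R(Y,Z)=(-Y,Z)$.

### A. A trap

There is a small $\eta>0$, independent of $\delta$ and $\alpha$, with the following property. *If $|y+1|<\eta$ and $0\le m<\eta$ at some instant, then $|y+1|\le1/8$ and $m<\eta$ at all later times.* We then call the orbit *trapped*.

To see this, note that (8) gives $m'\le-m/2$ as long as the last two inequalities hold. The pulse term in $y'$ has integral $O(\eta^2)$ over any unit interval of slow time. Indeed, it is $O(\delta^3\eta^2)$ where $\cos^2\varphi\ge1/2$. Elsewhere $\varphi'\ge1/3$ and (9) applies, and the number of turns is bounded because $0\le\varphi'\le2$. Since $y^2-1=(y-1)(y+1)$ with $y-1<-1$, variation of constants gives

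$$|y+1|\le\eta+O(\eta^2+\delta^2)<1/8 .$$

Thus neither inequality can fail.

### B. The fate of two arcs

On $X=\pi$ consider the arcs

$$a_0=\{y_+=\tfrac34,\ 0\le m\le2\},\qquad a_1=\{y_+=\tfrac54,\ 0\le m\le2\}.$$

*Every orbit from $a_j$ is trapped, with $Y$ shifted by $2\pi j$, before $X$ reaches $5\pi$.*

By Lemma 1 and compactness, it suffices to check this in the pulse model with $\alpha=0$. If $y_+<1$, there is no further slip, and (7) gives $x\to0$, $y\to-1$ and $z\to0$. This settles $a_0$.

On $a_1$, $Y$ slips at $\tau=\log3>1$. If $m_1^2\le1/\tau$, then $x$ restarts from a non-positive value. No further slip occurs, and again $y\to-1$ and $z\to0$. Otherwise $X$ slips once more, and (11) gives

$$y_2=m_1^2\Big(\frac{\sigma}{\sinh\sigma}\Big)^4-\coth\sigma<m_1^2-\frac1\sigma=\frac1\tau<1 .$$

This returns us to the first case, and the claim follows.

### C. The horseshoe for $\alpha>0$

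Define three subsets of the section:

$$V=\{-\tfrac54\le y_-\le-\tfrac34,\ 0\le m\le2\},\qquad Q=V\cap\{\tfrac34\le y_+\le\tfrac54\},\qquad \hat Q=V\cap\{\tfrac12\le y_+\le\tfrac32\}.$$

The side walls of $V$ are $Ra_0$ and $Ra_1$. Since $m^2=y_+-y_-$, the sets $Q\subset\hat Q$ are rectangles in the coordinates $(y_+,y_-)$, and $1<m<2$ on them. A *crossing path* is a path in $Q$ joining $a_0$ to $a_1$. A subscript $j$ on $V$, $Q$ or $\hat Q$ denotes translation by $2\pi j$ in $Y$.

Let $G$ send a point of $X=\pi$ to its first arrival at $X=5\pi$. For $\alpha>0$ we have $\dot X>0$, so $G$ is a homeomorphism of the strip $\mathbb R\times[0,\pi]$, and $G^{-1}=RGR$.

By subsection B, $G(a_j)\subset V_j\cap\{m<\eta\}$. Reversibility gives $G^{-1}(Ra_j)\subset\{m<\eta\}$. Since $m>1$ on $Q$, *the set $G(Q)$ meets no side wall of any $V_j$.*

The image of a crossing path begins near the bottom of $V_0$ and ends near the bottom of the disjoint set $V_1$. It cannot touch a side wall. It must therefore leave $V_0$ through the top $m=2$, and make its last entry into $V_1$ through the top. We have $y_+<0$ where $m<\eta$ in $V$, and $y_+\ge11/4$ on the top.

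Put $H_j=Q\cap G^{-1}(\hat Q_j)$. We have proved:

**(H)** *For $j=0$ and for $j=1$, every crossing path has a subpath in $H_j$ whose image joins the two ends $y_+=\frac12$ and $y_+=\frac32$ of $\hat Q_j$.*

### D. Passage through the threshold

Fix $\delta$. We claim that the travel time from $H_j$ to $\hat Q_j$ is bounded uniformly for $0\le\alpha\le\alpha_0$.

If it is not, a sequence of such segments converges to a forward orbit on which $X$ is bounded. This forces $\alpha=0$ in the limit. Since $X$ is monotone, the $\omega$-limit set of that orbit lies in the two circles $\cos X\cos Z=1$. On these circles $\dot Y=B\mp\cos Y$ with $|B|<1$, so the limit set contains an equilibrium.

Up to the symmetry and the reversal, this equilibrium is $(0,-\arccos B,0)$, which lies inside the trap. The approximating segments are therefore trapped near $Z=0$ or $Z=\pi$, in forward or in backward time. This is impossible, because they begin and end with $1<m<2$. The claim follows.

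The flow crosses $\hat Q_j$ transversally. Hence the set of pairs $(\alpha,w)$ with $w\in H_j$ is compact, and $G$ is continuous near it. Taking limits of the subpaths in (H), we obtain (H) for $\alpha=0$. For $\alpha=0$ the compact sets $G(H_j)$ still avoid the side walls, by subsection B and reversibility.

Now keep the disjoint compact sets $H_0,H_1$ belonging to $\alpha=0$, and perturb $(A,B,C)$ slightly in any direction. The map $G$ remains defined and continuous on $H_0\cup H_1$, and it changes uniformly little. The images of the subpaths in (H) stay strictly between the side walls and still run from $y_+<3/4$ to $y_+>5/4$. Thus every crossing path has a subpath in $H_j$ that is mapped onto a crossing path of $Q_j$.

We conclude by the usual argument for topological horseshoes [16], with $Y$ taken modulo $2\pi$. By induction, every finite word in $\{0,1\}$ is the itinerary of some point through $H_0$ and $H_1$. By compactness, so is every bi-infinite word. Hence $G$ has a compact invariant set that factors onto the full shift on two symbols. The return times are bounded, so the flow has positive entropy.

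For $\omega=(r,1,-r,-1)$ and $K=K_c$ we have $A=1$, $C=0$ and $\delta^2=4r/(1+r)$. By (4), $K_c$ is continuous at this frequency vector. Theorem 1 follows. ∎

## VI. Intermittent chaos: strange attractors

We prove Theorem 2 by taking $T=\pi/\sqrt\alpha$ large and $c$ close to $4\sqrt2$. In subsection A all limits refer to $T\to\infty$.

### A. Reduction to a map of an interval

Describe an $X$-slip of the pulse model by $y_+=\coth\tau$ and $y_-=-1+w$, so that $m=(1+\coth\tau-w)^{1/2}$. Assume that

$$\tau\to\infty,\qquad T-\tau\to\infty,\qquad w\to0,\qquad c\to4\sqrt2 .$$

Then $m\to\sqrt2$ and $\kappa(\tau)\to0$. Dominated convergence gives $e^{-2\tau}I(\tau)\to\frac14\int_0^\infty s^2e^{-2s}ds=\frac1{16}$. From (10) and (11),

$$m_1\sim m_2\sim\frac{e^{2\tau}}{\sqrt2\,p(\tau)^2},\qquad \sigma\sim m_1^{-2},\qquad y_2=\kappa(\tau)+O(\sigma).\tag{12}$$

For the last relation we used $m_2=m_1(1+O(\sigma^2))$ and $\coth\sigma=\kappa(\sigma)+O(\sigma)$.

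Thus the $Y$-slip triggers an $X$-slip almost at once. Since $y_2\to0$, a laminar phase of the full length $T$ follows. In it

$$q=a(e^s+\rho e^{-s}),\qquad a=\frac{1-y_2}2\to\frac12,\qquad \rho=\frac{1+y_2}{1-y_2}\to1 .$$

Put $J=\int_0^Tp^2e^{-2s}ds$, which tends to $\frac14$, and $J_0=\int_0^Tp^2ds=T^3/(2\pi^2)$. By (7) and the symmetry $p(T-s)=p(s)$, the $X$-slip that ends this phase has

$$\begin{gathered}
\hat m=cJ+e^{-2T}\Big(\frac{m_2}{a^2}+2c\rho J_0+O(1)\Big),\qquad \hat w=O(e^{-2T}),\\
\frac{2}{e^{2\hat\tau}-1}=\hat m^2-2+\hat w .
\end{gathered}\tag{13}$$

We apply (13) twice. Define

$$e^{2\ell}=4J_0,\qquad \epsilon_T=\frac{e^{2\ell-2T}}{\ell^2},\qquad \rho_\ell=\frac{1+\kappa(\ell)}{1-\kappa(\ell)} .$$

Introduce coordinates $(\zeta,v)$ and a parameter $\nu$ by

$$e^{2\tau}=e^{2\ell}\zeta,\qquad w=v/T,\qquad c\,(J+2\rho_\ell J_0e^{-2T})=\sqrt2+2\sqrt2\,\epsilon_T\,\nu .$$

Let $(\zeta,v,\nu)$ range over a compact set with $\zeta>0$ and $\nu>-1$. Since $\ell\sim\frac32\log T$, our assumptions hold and $p(\tau)\sim\ell$. From (12) and $\kappa'=-1/p^2$ we obtain

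$$\frac{m_2}{a^2}\sim\frac{2\sqrt2\,e^{2\ell}}{\ell^2}\,\zeta,\qquad \rho=\rho_\ell-\frac{\log\zeta+o(1)}{\ell^2},\qquad 2cJ_0\sim2\sqrt2\,e^{2\ell}.$$

Consequently $\hat m=\sqrt2+2\sqrt2\,\epsilon_T\,(f_\nu(\zeta)+o(1))$, where

$$f_\nu(\zeta)=\zeta-\log\zeta+\nu\ \ge\ 1+\nu>0.\tag{14}$$

It follows that $e^{-2\hat\tau}\sim4\epsilon_Tf_\nu(\zeta)$. Hence $T-\hat\tau=\ell-\log\ell+O(1)$ and $p(\hat\tau)\sim\ell$, so the assumptions hold again.

In the second application of (13) the term $m_2/a^2$ dominates, because $cJ-\sqrt2=O(T^3e^{-2T})$. The new amplitude exceeds $\sqrt2$ by

$$(2\sqrt2+o(1))\frac{e^{2\hat\tau-2T}}{\ell^2}\ \sim\ \frac{e^{-2\ell}}{\sqrt2\,f_\nu(\zeta)} .$$

The new value of $e^{2\tau}$ is therefore asymptotic to $e^{2\ell}f_\nu(\zeta)$.

In summary, the return map over four $X$-slips converges to

$$(\zeta,v)\mapsto(f_\nu(\zeta),0).\tag{15}$$

All the formulas are holomorphic, and all the estimates are uniform, on a small complex neighbourhood of the compact set. The convergence therefore holds with all derivatives in $(\zeta,v,\nu)$.

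### B. A homoclinic tangency

Put $\mu=1+\nu$ and suppose $0<\mu\le\frac1{10}$. The fixed point $e^\nu$ of $f_\nu$ has multiplier $1-e^{-\nu}<-1$. The critical point $\zeta=1$ is non-degenerate. Its first two images are $\mu$ and $\zeta_2=2\mu-1-\log\mu>\frac32$.

Let $\Phi(\mu)=f_\nu(\zeta_2)-e^\nu$. Then $\Phi\to+\infty$ as $\mu\to0$. At $\mu=\frac1{10}$ we have $1.5<\zeta_2<1.6$, so that $\Phi<1.6-0.4-0.9-e^{-1}<0$. Moreover

$$\frac{d\Phi}{d\mu}=\Big(1-\frac1{\zeta_2}\Big)\Big(2-\frac1\mu\Big)+1-e^\nu<-\frac83+1<0 .$$

Thus, at some parameter $\nu_0$, the third image of the critical point crosses the fixed point with non-zero speed.

The critical point also lies in the unstable set of the fixed point. The inverse $g$ of the restriction of $f_\nu$ to $(0,1]$ is a decreasing map of $[\mu,1]$ into itself. A two-cycle of $g$ would have the form $e^{\nu\pm b}$, with $0<b<1$ and $2e^\nu\sinh b=b$. This is impossible, since $2e^{-0.9}\sinh1<1$. Hence $g^k(1)\to e^\nu$.

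For $k$ large, the function $\Delta(\zeta,\nu)=f_\nu^{k+3}(\zeta)-e^\nu$ therefore satisfies

$$\Delta=\Delta_\zeta=0,\qquad \Delta_{\zeta\zeta}\ne0,\qquad \Delta_\nu\ne0\qquad\text{at }(g^k(1),\nu_0).\tag{16}$$

### C. Return to the ring

Since $A>1$, the fourth return map of (3) to $X=\pi\pmod{2\pi}$ is an analytic diffeomorphism of a two-torus. By Lemma 1 we can choose a continuous function $\delta(T)>0$, decreasing as fast as we please, so that this map also converges to (15) in $C^3$.

For large $T$ the map has a saddle whose multipliers satisfy $\lambda_u\to1-e^{-\nu}$ and $0\ne\lambda_s\to0$. Local stable and unstable manifolds depend continuously, with their derivatives, on the map, even at a non-invertible limit [17]. Take the $(k+3)$rd image of a point of the local unstable manifold, and measure its signed distance from the local stable manifold. This function is $C^2$-close to $\Delta$.

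By (16) and the implicit function theorem, there is a quadratic homoclinic tangency at a parameter $\nu(T)$ that depends continuously on $T$. It unfolds with non-zero speed in $\nu$. Along this curve $\log|\lambda_s|/\log|\lambda_u|$ is continuous and tends to $-\infty$. The ratio is therefore irrational for some arbitrarily large values of $T$, and we fix one of them.

We now use the theorem of Mora and Viana [18, Theorem A and §2]. Suppose that a smooth family of surface diffeomorphisms unfolds, with non-zero speed, a quadratic homoclinic tangency of a saddle with non-resonant multipliers and $|\lambda_s\lambda_u|<1$. Then every neighbourhood of the tangency parameter contains a set of positive measure for which there is a strange attractor near the closure of the tangency orbit. Here a strange attractor is a compact invariant set whose basin has non-empty interior and which contains a dense orbit with a positive Lyapunov exponent. Under the same hypotheses Wang and Young [19, Theorem 9] obtain attractors with SRB measures.

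We apply this to the square of our map, whose multipliers are positive. Varying $\nu$ means varying $\Omega_3$ with $\Omega_1$, $\Omega_2$ and $K$ fixed, which gives the line in Theorem 2.

It remains to read off the times. By (4) and (5),

$$K_c^2-K^2=K^2\alpha\delta^2\big(1+O(\delta^2+\delta^3/\alpha)\big).$$

Thus $K/K_c$ tends to $1$ from below, and the slow time $T$ corresponds to the time $2T/(\delta K)\sim\mathcal T$. The four intervals between $X$-slips have slow lengths $O(\log T)$, $T$, $T-O(\log T)$ and $T$, up to errors that vanish with $\delta$. Finally, $X$, $Y$ and $Z$ are close to $0$ modulo $2\pi$, except for a fraction of the time that vanishes with $\delta$. This proves Theorem 2. ∎

## VII. Intermittent chaos on longer rings

We prove Theorem 3. The notation of sections IV–VI is not carried over.

### A. Two groups of bonds

For the pattern $(0,1,0,-1)$, the differences $f_i=\omega_i-\omega_{i-1}$ repeat $(1,1,-1,-1)$. Put $\psi_i=f_i(\frac\pi2+\chi_i)$, $A=1/K$ and $w(\chi)=A-\cos\chi$. Then (2) becomes

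$$\dot\chi_i=w(\chi_i)+\tfrac12(-1)^i\big(w(\chi_{i+1})-w(\chi_{i-1})\big).$$

The subspace $\chi_{i+2n}=\chi_i$ is invariant. On it $\sum\psi_i=0$, because $n$ is odd. Writing $X_j=\chi_{2j-1}$ and $Y_j=\chi_{2j}$, with $j$ modulo $n$, we get

$$\dot X=w(X)+D^{\rm T}w(Y),\qquad \dot Y=Dw(X)+w(Y),\qquad (Dv)_j=\tfrac12(v_{j+1}-v_j).\tag{17}$$

Functions and products of vectors are taken componentwise. The system is reversible under $(X,Y,t)\mapsto(-X,-Y,-t)$. It is also symmetric under exchanging $X$ with $Y$ and $D$ with $D^{\rm T}$.

Let $\langle\cdot\rangle$ denote the mean of the components, $\mathcal V$ the space of vectors with mean zero, and $\Pi$ the orthogonal projection onto $\mathcal V$. On $\mathcal V$ the singular values of $D$ are $\sin(\pi k/n)$, $1\le k<n$, and these lie strictly between $0$ and $1$. Hence $D$ and $P=I-DD^{\rm T}$ are invertible on $\mathcal V$, and

$$M=\begin{pmatrix}I&D^{\rm T}\\ D&I\end{pmatrix}$$

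is positive definite.

Put $\delta=\sqrt{A^2-1}$ and $s=\delta Kt/2$. The slow time $\pi$ then corresponds exactly to the time $\mathcal T$. Define

$$\varphi(\chi)=\int_0^\chi\frac{\delta\,d\chi}{2w(\chi)},\qquad \varphi_1=\varphi(\langle X\rangle),\qquad \varphi_2=\varphi(\langle Y\rangle),\qquad \vartheta=\varphi_1-\varphi_2 .$$

A group slips when its angle passes through $\pi/2$ modulo $\pi$. Away from slips, put $z=(z_1,z_2)=(\Pi X,\Pi Y)/\delta^3$. As $\delta\to0$, equation (17) tends to

$$\varphi_1'=\varphi_2'=1,\qquad z'=2M\,{\rm diag}(\tan\varphi_1,\tan\varphi_2)\,z.\tag{18}$$

For $0<\vartheta<\pi$ the two groups slip alternately, with gaps $\vartheta$ and $\pi-\vartheta$. The sections $S_k=\{\varphi_1+\varphi_2=k\pi\}$ bisect these gaps.

### B. Coordinates in a laminar phase

At an $X$-slip, (18) has a simple pole. Its residue has eigenvalue $-2$ on the vectors $(v,Dv)$ and eigenvalue $0$ on the vectors $(0,v)$. By the Frobenius method, the *amplitude* $\lim4z_1\cos^2\varphi_1\in\mathcal V$ exists. It vanishes exactly on the $(n-1)$-dimensional space of solutions that are holomorphic at the slip. The same holds at a $Y$-slip with the index $2$.

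For a solution of (18) in a gap of length $L$, let $p$ and $q$ be its amplitudes at the preceding and the following slip. We claim that *the linear map $z\mapsto(p,q)$ is invertible except for isolated values of $L\in(0,\pi)$.*

By symmetry it suffices to treat a gap that begins with an $X$-slip. With $s=Lb$, the equation is

$$\frac{dz}{db}=2M\,{\rm diag}\big(-L\cot Lb,\ L\cot L(1-b)\big)\,z .$$

The spaces of solutions holomorphic at $b=0$ and at $b=1$ depend analytically on $L$, including at $L=0$. They intersect non-trivially exactly where a determinant, analytic in $L$, vanishes.

For $L=0$, a solution in both spaces is entire. At infinity it satisfies $dz/db=-(2/b)(M+O(1/b))z$. Since $M$ is positive definite, it tends to zero uniformly along rays, and so it vanishes by Liouville's theorem. The determinant is thus non-zero at $L=0$, which proves the claim.

Fix $\vartheta_0\in(0,\pi)$, $\vartheta_0\ne\pi/2$, such that neither $\vartheta_0$ nor $\pi-\vartheta_0$ is exceptional. For $\vartheta$ in a short closed interval $\mathcal I$ about $\vartheta_0$, we use $(\vartheta,p,q)$ as coordinates on each $S_k$.

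### C. Passage through a burst

Follow an orbit of (17) from $S_0$ to the centre $\langle X\rangle=\pi$ of the next slip. Put

$$E=\tfrac12w(\langle X\rangle),\qquad y=\langle Y\rangle/\delta,\qquad \Pi X=\delta E\,m,\qquad \Pi Y=\delta E\,h,\qquad u=h-Dm .$$

Then $d\varphi_1=\delta\,d\langle X\rangle/(4E)$. We use the expansion

$$w(X)=w(\langle X\rangle)+\sin\langle X\rangle\,\Pi X+\tfrac12\cos\langle X\rangle\,(\Pi X)^2+O(|\Pi X|^3)$$

and its analogue for $Y$. We also use the fact that, by (17), the time derivative of $\Pi Y-D\Pi X$ is exactly $P\,\Pi w(Y)$. For bounded $y$, $m$ and $u$ we obtain

$$\begin{aligned}
\frac{dm}{d\varphi_1}&=2yD^{\rm T}h+O(\delta+E),\\
\frac{d(Eu)}{d\varphi_1}&=2E\,P\big[yh+\tfrac12E\,\Pi h^2+O(\delta)\big],\\
\frac{d\vartheta}{d\varphi_1}&=-\frac{E^2\big(\langle h^2\rangle+O(\delta)\big)}{1+y^2}+O(\delta^2).
\end{aligned}\tag{19}$$

On this stretch $E$ increases, and $\int E\,d\varphi_1=O(\delta)$. Gronwall's inequality therefore keeps $m$ and $u$ bounded for small $\delta$. The angle $\vartheta$ changes by $O(\delta)$, so $y$ stays bounded too.

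Before the slip the solution converges to that of (18), and $m$ is uniformly Lipschitz in $\varphi_1$. Now fix $\langle X\rangle\in(0,\pi]$ and let $\delta\to0$. Then

$$\varphi_1\to\pi/2,\qquad m\to q,\qquad y\to\cot\vartheta,\qquad E\to\sin^2(\langle X\rangle/2).$$

The second equation of (19) gives $Eu=O(\delta)$, so also $u\to0$ and $h\to Dq$. We integrate that equation with respect to $\langle X\rangle$, noting that $E=O(\delta^2)$ on $S_0$. Dominated convergence gives, at the centre,

$$\frac u\delta\ \to\ F(\vartheta,q):=\frac\pi8\,P\,\Pi\big(4\cot\vartheta\,Dq+(Dq)^2\big).\tag{20}$$

In the same way, the third equation shows that $\vartheta$ changes by

$$-\delta\big(\tfrac\pi8\sin^2\vartheta\,\langle(Dq)^2\rangle+o(1)\big).\tag{21}$$

The estimates hold for nearby complex data with $\varphi_1$ real. The values of $(\vartheta,m,u/\delta)$ at the centre therefore converge in $C^1$.

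The reversal changes the signs of $y$, $m$ and $u$ at the centre. Hence the backward orbit from $(\hat\vartheta,\hat p,\hat q)\in S_1$ reaches the centre with $m\to\hat p$ and $u/\delta\to-F(\hat\vartheta,\hat p)$. The two halves join into one orbit exactly when

$$\hat\vartheta-\vartheta=o(1),\qquad \hat p-q=o(1),\qquad F(\vartheta,q)+F(\hat\vartheta,\hat p)=o(1).\tag{22}$$

Here the right-hand sides are functions of the data that tend to zero in $C^1$ on compact sets.

For each sign vector $e\in\{\pm1\}^n$, define $q_e(\vartheta)\in\mathcal V$ by

$$Dq_e=2\cot\vartheta\,\Big(\frac e{\langle e\rangle}-1\Big).$$

This makes sense because $n$ is odd, so that $\langle e\rangle\ne0$. Since $(Dq_e+2\cot\vartheta)^2$ has equal components, $F(\vartheta,q_e)=0$. Identifying $e$ with $-e$, we obtain $2^{n-1}$ distinct roots. The constant sign vector gives the root $0$.

All these roots are non-degenerate. Up to invertible factors, the derivative of $F$ in $q$ is $v\mapsto\Pi(ev)$. Its kernel consists of multiples of $e$, and no non-zero multiple of $e$ lies in $\mathcal V$.

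Choose $R>1+\max|q_e(\vartheta)|$, the maximum being over all $e$ and $\vartheta\in\mathcal I$. For each $e$, the implicit function theorem solves (22) for $(\hat\vartheta,\hat p,q)$ in terms of $\vartheta\in\mathcal I$ and $|p|,|\hat q|\le R$:

$$\hat\vartheta=\vartheta+o(1),\qquad \hat p=q_e(\vartheta)+o(1),\qquad q=q_e(\vartheta)+o(1)\qquad\text{in }C^1.\tag{23}$$

Adding (21) for the two halves of the slip gives

$$\hat\vartheta-\vartheta=-\delta\big[\pi\cos^2\vartheta\,\big(\langle e\rangle^{-2}-1\big)+o(1)\big].\tag{24}$$

For a $Y$-slip the same statements hold with $D^{\rm T}$ in place of $D$, with $-\cot\vartheta$ in place of $\cot\vartheta$, and with the opposite sign in (24).

Thus a burst can take any of $2^{n-1}$ shapes. Coding orbits by the non-degenerate roots of a limiting equation is the idea of the anti-integrable limit [20]. Here we must also control the drift of $\vartheta$.

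### D. Joining the bursts

A *disc* in $S_k$ is the graph of a $\lambda$-Lipschitz map $q\mapsto(\vartheta,p)$ from $\{|q|\le R\}$ to $\mathcal I\times\{|p|\le R\}$. We fix $\lambda>0$ so small that $\lambda\sup|dq_e/d\vartheta|\le\frac14$ and $\vartheta_0\pm4R\lambda\in\mathcal I$, and we then take $\delta$ small.

Given a disc, a sign vector $e$ and a value $\hat q$, the last equation of (23) is a contraction for $q$. Its solution has Lipschitz constant $o(1)$ in $\hat q$, and hence so do $\hat\vartheta$ and $\hat p$. For each $e$, therefore, the disc has a compact subset that the flow carries onto a disc in $S_{k+1}$, provided that $\hat\vartheta$ stays in $\mathcal I$.

Start from a disc in $S_0$ on which $|\vartheta-\vartheta_0|\le3R\lambda$, and choose the two bursts of each cycle by the following rule.

- If the disc has a point with $\vartheta\ge\vartheta_0$, take any non-constant $e$ at the $X$-slip and the constant one at the $Y$-slip. By (24), $\vartheta$ decreases along every selected orbit, by an amount of order $\delta$.
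- Otherwise take the constant sign vector at the $X$-slip and any non-constant one at the $Y$-slip. Then $\vartheta$ increases by an amount of order $\delta$.

Since $\vartheta$ varies by at most $2R\lambda$ over a disc, the bound $|\vartheta-\vartheta_0|\le3R\lambda$ holds again on $S_2$. The construction can thus be continued indefinitely, with $2^{n-1}-1$ free choices in every cycle. Nested compact sets give a forward orbit for each infinite sequence of choices.

At the first cycle in which two sequences differ, the corresponding orbits are separated by a fixed amount in the coordinate $q$ or $p$ of an even section. The return map, on the closure of the set of these orbits, therefore has entropy at least $\log(2^{n-1}-1)$. The same is true on its maximal invariant subset.

Each cycle takes slow time $\pi+O(\delta)$, that is, time $\mathcal T+O(1)$. The variational principle and Abramov's formula now give the stated entropy bound for the flow.

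Finally, $\Pi X$ and $\Pi Y$ are $O(\delta)$ throughout. Outside a fixed neighbourhood of $0$ modulo $2\pi$, the means $\langle X\rangle$ and $\langle Y\rangle$ move with speed bounded below. The bursts therefore last a time $O(1)$. The two laminar phases last $(\vartheta/\pi)\mathcal T+O(1)$ and $(1-\vartheta/\pi)\mathcal T+O(1)$, with $\vartheta\in\mathcal I$. This proves Theorem 3. ∎
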